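\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tav}[1]{[\![\,#1\,]\!]}

\begin{document}

\title{\textbf{The Poisson Hypothesis at Low Load\\ beyond the Mean Field}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study closed multiclass networks with arbitrary conservative disciplines, built by placing copies of an elementary network at the vertices of a graph. We prove that below a load threshold \emph{independent of the graph} the Poisson Hypothesis holds on every connected regular undirected graph of large degree, and more generally for every symmetric routing with small probabilities. Apart from a parity condition, nothing else is asked of the graph; in particular it may mix arbitrarily slowly. This was known for the complete graph. On directed graphs the low-load phase can disappear altogether: for the basic example of Rybko, Shlosman and Vladimirov, at \emph{every} positive load, generic small perturbations of the Poisson state on a long directed cycle never relax.

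MSC-class: 60K25 (Primary), 60K35, 82C22 (Secondary)
\end{abstract}

\section{Introduction}

Kleinrock's Poisson Hypothesis \cite{K} is a rule for computing with large queuing networks. Suppose that each server collects its clients from many others, none of which supplies a noticeable share. The rule says that the flows may then be replaced by independent Poisson flows of constant rates, and that the time needed to reach this regime does not grow with the network.

For a single class of clients the rule was justified in \cite{St,RS1,RS2}. With several classes it can fail: the priority network of \cite{RSV1} oscillates at high load. Rybko, Shlosman and Vladimirov proposed to view the load as an inverse temperature, and proved that at low load there is no breakdown, for closed \cite{RSV2} and for open \cite{RSV3} networks.

These low-load theorems concern the mean-field construction, where a fixed network is taken in $M$ copies and each client picks its next copy uniformly. The hypothesis itself asks for far less, namely that the routing probabilities be small. So one wants to know whether the low-load phase belongs to highly connected networks in general, or only to the complete graph. We show that the answer depends on whether the connections are directed.

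\begin{itemize}
\item For symmetric connections the Poisson Hypothesis holds below a threshold that does not depend on the graph (Theorems \ref{t1}--\ref{t3}). This covers lattices with spread-out routing in every dimension, hypercubes, and dense clusters joined by arbitrarily narrow bottlenecks.
\item For directed connections there may be no low-load phase, even for the network used as the example in \cite{RSV2} (Theorem \ref{t4}).
\end{itemize}

The argument of \cite{RSV2} rests on two features of the complete graph. First, a small total load makes the flow to every server small. On a general graph the load is only an average, and a part of the network can be overloaded, and oscillate, for a very long time. Second, a single client forgets its position in bounded time, which gives a contraction strong enough to absorb the non-linearity. On a general graph the rate of this contraction can be arbitrarily small.

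We use the conservation of clients instead. For symmetric routing it implies that, in the limit, the content of a copy cannot be \emph{positively} correlated with the flow into it. We then show that at low average load any fluctuation of the flows, overloads included, produces a positive correlation.

The first of these two steps is a version of the $H^{-1}$, or duality, estimate for reaction--diffusion systems \cite{PS}, which was applied to interacting random walks in \cite{BMM}. Its noise term is evaluated as in Foster's theorem on effective resistances \cite{F}. The treatment of collisions as a small term in an exponentially weighted norm follows \cite{RSV2}, and the finite-time coupling is of the usual propagation of chaos type \cite{Sz}. The instability in Theorem \ref{t4} is a loss of hyperbolicity, a phenomenon known in traffic models with several species \cite{BN}.

\subsection{The elementary network}

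We call one copy of the elementary network a \emph{cell}. It consists of finitely many servers with exponential service times, and its clients belong to a finite set $\mathcal C$ of classes. The class of a client includes the name of its server. A state $\sigma$ of the cell describes all its queues. We use only the following properties.

The state determines the number $N_i(\sigma)$ of clients of each class $i$; put $N=\sum_iN_i$. There are finitely many states with a given $N$. There is one state $\varnothing$ with $N=0$, and for each class there is one state with $N=1$. An arrival of class $i$ turns $\sigma$ into a state $\sigma\oplus i$ with one more client of that class. Services are Markov transitions, each of which removes one client. We write $r_i(\sigma)$ for the total rate of those which remove a client of class $i$, and put
\[
r=(r_i)_{i\in\mathcal C},\qquad a=\sum_i r_i .
\]
A client of class $i$ who is alone in the cell is served at rate $\gamma_i$. After service, a client of class $i$ takes class $j$ with probability $P_{ij}$.

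\begin{condition}\label{c1}
The stochastic matrix $P$ is irreducible, and $0<\gamma_-\le a(\sigma)\le\gamma_+$ for all $\sigma\neq\varnothing$.
\end{condition}

This allows FIFO, LIFO, processor sharing, and priorities with or without preemption, with class-dependent rates. The monotonicity property assumed in \cite{RSV2} is not needed.

A cell fed by independent Poisson flows with rates $\lambda=(\lambda_i)$ has the generator
\[
\cL^\lambda f=Sf+\sum_i\lambda_iD_if,\qquad D_if(\sigma)=f(\sigma\oplus i)-f(\sigma),
\]
where $S$ describes the services. Let $\vartheta$ be the probability vector with $\vartheta P=\vartheta$, and let $\chi_\alpha$ be the stationary law of the cell for $\lambda=\alpha\vartheta$. We will see that for small $\rho$ there is exactly one $\alpha$ with $\chi_\alpha(N)=\rho$. For this $\alpha$ we put $\lambda^\rho=\alpha\vartheta$ and $\chi^\rho=\chi_\alpha$. These are the flows and the state predicted by the Poisson Hypothesis.

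\subsection{Networks over a graph}

Let $Q=(q(x,y))$ be a doubly stochastic matrix on a set of $M$ \emph{sites}, and place a cell at each site. A client of class $i$ served at $x$ goes to $y$ as a client of class $j$ with probability $q(x,y)P_{ij}$. The network is closed and contains $\lfloor\rho M\rfloor$ clients; $\rho$ is the \emph{load}. The mean-field network is the case $q\equiv1/M$. The vector of arrival intensities at $x$ is
\begin{equation}\label{inflow}
\lambda_x(t)=\sum_yq(y,x)\,r(\sigma_y(t))P .
\end{equation}
We write $\av f=M^{-1}\sum_xf_x$, and $|\cdot|$ is the $\ell^1$ norm on $\mathbb R^{\mathcal C}$.

\begin{condition}\label{c2}
The matrix $Q$ is symmetric and irreducible. Either the period of $P$ is odd, or all eigenvalues of $Q$ are at least $-1/2$.
\end{condition}

The second sentence is automatic when $P$ is aperiodic, and also in the mean-field case. Some condition of this kind is necessary. If the period is even and the graph is bipartite, then the clients split into two populations that never mix.

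The Non-Linear Markov Process (NLMP) over $Q$ is the family of laws $\mu_x(t)$ solving
\begin{equation}\label{nlmp}
\dot\mu_x=\mu_x\cL^{\lambda_x^0},\qquad \lambda^0_x=\sum_yq(y,x)\,\mu_y(r)P .
\end{equation}
This is an ordinary differential equation in $\ell^1$ with a quadratic right-hand side. It describes the network in which every site is replaced by a large number of copies; see Lemma \ref{finite}.

We say that the network is \emph{$(k,\tau,\delta)$-Poisson at time $t$} if there is a set of at least $(1-\delta)M$ sites with the following property. For any $k$ distinct sites of this set, the joint law of their trajectories on $[t,t+\tau]$ is within total variation distance $\delta$ of the law of $k$ independent stationary cells, each fed by Poisson flows with the rates $\lambda^\rho$.

\section{The main result}

Condition \ref{c1} is assumed throughout.

\begin{theorem}\label{t1}
There is $\rho_0>0$, depending only on $P$ and $\gamma_\pm$, with the following property. For all $0<\rho<\rho_0$ and all $k,\tau,\delta$ there is $\varepsilon>0$ such that, if $Q$ satisfies Condition \ref{c2} and all its entries are at most $\varepsilon$, then every stationary state of the network is $(k,\tau,\delta)$-Poisson.
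\end{theorem}

If the stationary state is invariant under a transitive group of permutations of the sites, the proof shows that there are no exceptional sites. For $q\equiv1/M$ we recover the stationary theorem of \cite{RSV2}.

The next result says that the equilibration time does not depend on the size or the shape of the network. Clients need time to travel, so we assume that initially most neighborhoods hold about their share of them. Put $\hat\rho=\lfloor\rho M\rfloor/M$ and $\xi_x(t)=N(\sigma_x(t))-\hat\rho$.

\begin{theorem}\label{t2}
In Theorem \ref{t1} one can choose $\varepsilon$ so that the following also holds. Let $T\ge1/\varepsilon$, and let the initial state satisfy
\[
\E\av{\xi(0)^2}\le\varepsilon T,\qquad \E\av{|Q\xi(0)|}\le\varepsilon .
\]
Then the network is $(k,\tau,\delta)$-Poisson at all times $t\in[0,T]$ outside a set of measure $\delta T$.
\end{theorem}

For the NLMP we obtain convergence from arbitrary initial states with finite second moments, however overloaded some sites are. For a vector $f$ with zero sum put
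\[
\cE(f)=\av{f\cdot(I-Q)^{-1}f}.
\]
For a signed measure $\nu$, $|\nu|$ is its variation and $\|\nu\|=|\nu|(1)$.

\begin{theorem}\label{t3}
Let $0<\rho<\rho_0$, and let $Q$ satisfy Condition \ref{c2}; its entries need not be small. Let the vector $X_x=\mu_x(0)(N)-\rho$ have zero sum. Then the solution of \eqref{nlmp} satisfies
\[
\int_0^\infty\av{\|\mu_x(t)-\chi^\rho\|^2}dt\le C_\rho\Big(\cE(X)+\av{|\mu_x(0)-\chi^\rho|(N^2)}\Big),
\]
where $C_\rho$ does not depend on $Q$. In particular, if the initial laws have finite second moments, then $\mu_x(t)\to\chi^\rho$ for every $x$.
\end{theorem}

Finally, consider the cell of \cite{RSV1,RSV2}. It has five classes and three servers. One server handles the class $O$. The second handles $A$ and $BA$, and the third handles $B$ and $AB$; the classes $BA$ and $AB$ have preemptive priority. The rates are $\gamma_O=3$, $\gamma_A=\gamma_B=10$ and $\gamma_{AB}=\gamma_{BA}=2$. A client follows one of the two routes
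\[
O\to A\to AB\to O,\qquad O\to B\to BA\to O,
\]
chosen each time with probability $1/2$. For this cell $\chi^\rho$ exists for every $\rho>0$. The period of $P$ is $3$, so Theorems \ref{t1}--\ref{t3} apply to it for every irreducible symmetric $Q$.

\begin{theorem}\label{t4}
Take this cell and any $\rho>0$. Let $Q$ be the directed cycle on $\mathbb Z_n$, $q(x,x+1)=1$, where $n\ge n_0(\rho)$ is not divisible by $3$. There is $\delta>0$ such that for every $\eta\in(0,1)$ some initial laws with
\[
(1-\eta)\chi^\rho\le\mu_x(0)\le(1+\eta)\chi^\rho,\qquad\av{\mu_x(0)(N)}=\rho
\]
give $\limsup_{t\to\infty}\av{\|\mu_x(t)-\chi^\rho\|}\ge\delta$. Such initial laws are generic in the sense of Baire category.
\end{theorem}

The restriction on $n$ makes the motion of a single client irreducible, so the failure is not caused by an additional conservation law. Replacing each site by many copies gives networks with arbitrarily small routing probabilities whose relaxation time is unbounded.

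Theorems \ref{t1} and \ref{t2} are proved by compactness and give no rate in $\varepsilon$. Theorem \ref{t4} establishes a breakdown in the dynamical sense of \cite{RSV1}; we do not identify the stationary states of the corresponding finite networks.

\section{Proof}

We begin with two estimates for a single cell with a time-dependent inflow. From them we derive the basic inequality, Proposition \ref{basic}, which bounds the fluctuations of the flows by their correlation with the queues. Theorem \ref{t3} follows at once. For Theorems \ref{t1} and \ref{t2} we pass to the limit of the network as seen from a random edge at a random time, and apply the same inequality there. The last subsection treats the directed cycle.

Until that subsection, $c$ and $C$ are positive constants depending only on $P$ and $\gamma_\pm$.

\subsection{A single cell}

We use two elementary facts. If $\nu$ has total mass zero, then
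\begin{equation}\label{zero}
|\nu(\varnothing)|\le|\nu|(N\ge1),\qquad\|\nu\|\le2|\nu|(N\ge1).
\end{equation}
If $\dot\nu_t=\nu_t\cL^{\lambda(t)}+s_t$ and $W\ge0$, then for almost all $t$
\begin{equation}\label{kato}
\frac d{dt}|\nu_t|(W)\le|\nu_t|(\cL^{\lambda(t)}W)+|s_t|(W).
\end{equation}
The latter holds coordinatewise, since the off-diagonal entries of $\cL^\lambda$ are non-negative. Summation is legitimate for the weights used below, because $\cL^\lambda$ is bounded on $\ell^1$ with the weight $1+W$.

\begin{lemma}\label{low}
Let $0\le\alpha\le\theta\le\gamma_-/8$ and $|\lambda'(t)|\le\theta$. Let $\dot\mu'_t=\mu'_t\cL^{\lambda'(t)}$ with $\mu'_0=\chi_\alpha$, and put
\[
u(t)=\int_0^te^{-\gamma_-(t-s)/4}\,|\lambda'(s)-\alpha\vartheta|\,ds .
\]
Then $\mu'_t(2^N)\le C$, and
\[
|\mu'_t-\chi_\alpha|(2^N)\le Cu(t),\qquad|\mu'_t-\chi_\alpha|(2^N\mathbf 1_{N\ge2})\le C\theta u(t).
\]
\end{lemma}

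\begin{proof}
The difference $\nu=\mu'-\chi_\alpha$ solves $\dot\nu=\nu\cL^{\lambda'}+s$, where $s=\sum_i(\lambda'_i-\alpha\vartheta_i)\chi_\alpha D_i$. Take the following function of $N$:
\[
W(0)=0,\qquad W(1)=8\theta/\gamma_-\le1,\qquad W(N)=2^N\quad(N\ge2).
\]
For $N=1$ we have $\cL^{\lambda'}W\le4\theta-8\theta=-\frac12\gamma_-W$. For $N\ge2$ we have $\cL^{\lambda'}W\le(\theta-\frac12\gamma_-)W\le-\frac38\gamma_-W$. The empty state contributes at most $\theta W(1)|\nu(\varnothing)|\le\theta|\nu|(W)$, by \eqref{zero}. Hence
\[
|\nu|(\cL^{\lambda'}W)\le-\tfrac14\gamma_-|\nu|(W).
\]
Comparison with an $M/M/1$ queue gives $\chi_\alpha(N\ge n)\le(\theta/\gamma_-)^n$, so $|s|(W)\le C\theta|\lambda'-\alpha\vartheta|$. By \eqref{kato}, $|\nu_t|(W)\le C\theta u(t)$. This gives both bounds on $\nu$, using \eqref{zero} for the empty state. Since $u\le C$, it also gives $\mu'_t(2^N)\le C$.
\end{proof}

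Write
\begin{equation}\label{defy}
N=\sum_i r_i/\gamma_i+y .
\end{equation}
The function $y$ vanishes for $N\le1$, and $|y|\le CN$. In equilibrium each class leaves the cell at the rate at which it enters, so $\chi_\alpha(r)=\alpha\vartheta$ and
\[
\chi_\alpha(N)=\alpha\sum_i\vartheta_i/\gamma_i+\chi_\alpha(y).
\]
Lemma \ref{low} with a constant inflow shows that the last term is $C\theta$-Lipschitz in $\alpha\in[0,\theta]$. Thus $\chi_\alpha(N)$ is continuous and strictly increasing for small $\alpha$. Any solution of $\chi_\alpha(N)=\rho$ satisfies
\begin{equation}\label{alpha}
\alpha=\chi_\alpha(a)\le\gamma_+\rho ,
\end{equation}
so for small $\rho$ there is exactly one.

The second estimate allows the inflow to be high.

\begin{lemma}\label{high}
Let $\alpha,\theta$ be as in Lemma \ref{low}, and let $\dot\mu_t=\mu_t\cL^{\lambda(t)}$ with $w=|\lambda|\le\gamma_+$. Put
\[
h=(w-\theta)_+,\qquad\lambda'=\lambda\min(1,\theta/w).
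\]
Let $\mu'$ be as in Lemma \ref{low}, and $\Delta=\mu-\mu'$. Then for $m\in\{1,2,\dots,\infty\}$
\[
\int_0^T|\Delta_t|(N\wedge m)\,dt\le C|\Delta_0|\big(N(N\wedge m)\big)+C\int_0^Th(t)\big(1+\mu_t(N\wedge m)\big)dt .
\]
\end{lemma}

\begin{proof}
We have $\dot\Delta=\Delta\cL^\lambda+s$ with $s=\sum_i(\lambda_i-\lambda'_i)\mu'D_i$. Let $W_m=\sum_{j=1}^N(j\wedge m)$. Then $W_m\le N(N\wedge m)$ and
\begin{equation}\label{Wm}
\cL^\lambda W_m=w\,\big((N+1)\wedge m\big)-a\,(N\wedge m).
\end{equation}
Using $w\le\theta+h$, \eqref{zero} and $\mu'(2^N)\le C$, we get
\[
|\Delta|(\cL^\lambda W_m)\le(3\theta-\gamma_-)|\Delta|(N\wedge m)+h\big(\mu(N\wedge m)+C\big)
\]
and $|s|(W_m)\le Ch$. It remains to integrate \eqref{kato}.
\end{proof}

\subsection{The basic inequality}

The following notion describes the two ends of a random edge. A \emph{paired solution} consists of two random trajectories $(\mu,\lambda)$ and $(\mu^*,\lambda^*)$ such that:
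\begin{enumerate}
\item[(i)] $\dot\mu_t=\mu_t\cL^{\lambda(t)}$, $|\lambda|\le\gamma_+$, and $\E\mu_0(N)<\infty$;
\item[(ii)] their joint law is unchanged when they are exchanged;
\item[(iii)] $\lambda(t)=\E\big[\mu_t^*(r)P\mid\mu,\lambda\big]$;
\item[(iv)] if the period of $P$ is even, then $\E gg^*\ge-\frac12\E g^2$ for every bounded function $g$ of $(\mu,\lambda)$.
\end{enumerate}
Here and below a star means the same function evaluated on the second trajectory.

Fix $\rho$, and write $\chi=\chi^\rho$ and $\lambda^\rho=\alpha\vartheta$. Put
\[
z_i=\mu(r_i)/\vartheta_i,\qquad X=\mu(N)-\rho,\qquad Y=\mu(a)-\alpha,\qquad w=|\lambda| .
\]
With the notation $\tav f=\int_0^T\E f\,dt$, define
\[
V=\sum_i\tav{(z_i-\alpha)^2},\qquad I_1=\tav{XY},\qquad I_2=\tav{X(w-\alpha)} .
\]
For $m\in\{1,2,\dots,\infty\}$ define the remainder
\[
b=\E|\mu_0-\chi|\big(N(N\wedge m)\big)+\tav{\mu\big((N-m)_+\big)+2^{-m}} .
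\]
Its second term is zero when $m=\infty$.

\begin{proposition}\label{basic}
There is $\rho_0>0$, depending only on $P$ and $\gamma_\pm$, such that for $0<\rho<\rho_0$ every paired solution satisfies, for all $T$ and $m$,
\[
V\le C\big(I_1+\tfrac12(I_2)_+\big)_++Cb,\qquad
\tav{\|\mu-\chi\|^2}\le C\big(V/\sqrt\rho+b\big).
\]
\end{proposition}

\begin{proof}
Take $\theta=\sqrt\rho$. For small $\rho$ we have $\theta\le\gamma_-/8$ and, by \eqref{alpha}, $\alpha\le\theta/2$. Let $h,\lambda',\mu',\Delta,u$ be as in Lemmas \ref{low} and \ref{high}, and put $v=\lambda-\alpha\vartheta$.

By (ii), (iii) and Jensen's inequality, $\tav{|v|^2}\le CV$. If $h>0$ then $w-\alpha\ge\theta/2$, so $h\le|v|$ and $h\le2|v|^2/\theta$. In particular $|\lambda'-\alpha\vartheta|\le2|v|$. With Young's inequality for the convolution defining $u$, this gives
\begin{equation}\label{first}
\tav{|v|^2+u^2}\le CV,\qquad\tav h\le CV/\theta .
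\end{equation}
Lemma \ref{high} with $m=1$ gives $\tav{\|\Delta\|}\le C(V/\theta+b)$. Since $\|\mu-\chi\|^2\le Cu^2+4\|\Delta\|$, the second assertion follows. We prove the first one in three steps.

\smallskip
\emph{Step 1: the clients accumulated by overloads.} Put $H=\tav{|\Delta|(N)}$, which is finite by (i). By Lemma \ref{high}, \eqref{first} and the bound $\mu'((N-m)_+)\le C2^{-m}$,
\begin{equation}\label{H0}
H\le C\big(V/\theta+\tav{h\,\mu(N)}+b\big).
\end{equation}
By Lemma \ref{low}, $|X|\le Cu+|\Delta|(N)$. We claim that
\[
\big(X(w-\alpha)\big)_-\le Cu|v|+\theta|\Delta|(N)+\rho h .
\]
If $w-\alpha<0<X$, this follows from $|w-\alpha|\le\min(|v|,\theta)$. If $X<0<w-\alpha$, it follows from $w-\alpha\le\min(|v|,\theta)+h$ and $|X|\le\rho$.

Since $0\le h\le(w-\alpha)_+$, we also have $h\,\mu(N)\le(X(w-\alpha))_++\rho h$. Therefore
\[
\tav{h\,\mu(N)}\le I_2+CV+\theta H .
\]
We insert this in \eqref{H0} and absorb the term $C\theta H$, obtaining
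\begin{equation}\label{H}
H\le C\big(V/\theta+(I_2)_++b\big).
\end{equation}

\smallskip
\emph{Step 2: the classes fluctuate together.} We have
\[
\frac d{dt}\mu(r_i)=\gamma_i\big(\lambda_i-\mu(r_i)\big)+e_i,\qquad e_i=\mu(g_i)+\sum_j\lambda_j\,\mu(g_{ij}),
\]
where $g_i=Sr_i+\gamma_ir_i$ and $g_{ij}=D_jr_i-\gamma_i\mathbf 1_{i=j}$. These functions are bounded, $g_i$ vanishes for $N\le1$, and $g_{ij}$ vanishes at $\varnothing$. In equilibrium $e_i=0$. Subtracting this relation gives
\[
e_i=(\mu-\chi)(g_i)+\sum_j\lambda_j(\mu-\chi)(g_{ij})+\sum_jv_j\,\chi(g_{ij}).
\]
Hence, by Lemma \ref{low} and \eqref{zero},
\begin{equation}\label{e}
|e|\le C\theta\big(u+|v|\big)+C\big(|\Delta|(N)+h\big).
\end{equation}

The last term in \eqref{e} is not small compared with the fluctuations. We make it harmless by using an entropy which is quadratic only up to a level of order $\rho$. Put
\[
L=2\gamma_+/\min_i\vartheta_i,\qquad\varphi(s)=\min(s,L\rho)-\alpha,\qquad\Phi(s)=\int_\alpha^s\varphi\ \ge0 .
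\]
For $s\ge0$ we have $|\varphi(s)|\le\min(|s-\alpha|,L\rho)$. Since $\Phi$ is convex with a $1$-Lipschitz derivative,
\begin{equation}\label{convex}
\varphi(s)(s'-s)\le\Phi(s')-\Phi(s)-\tfrac12\big(\varphi(s')-\varphi(s)\big)^2 .
\end{equation}
Write $\varphi_i=\varphi(z_i)$. By (iii) and $\vartheta P=\vartheta$,
\[
\frac d{dt}\E\sum_i\frac{\vartheta_i}{\gamma_i}\Phi(z_i)=\sum_{j,i}\vartheta_jP_{ji}\,\E\,\varphi_i\,(z_j^*-z_i)+\E\sum_i\frac{\varphi_ie_i}{\gamma_i}.
\]
Apply \eqref{convex} to the first sum. The terms containing $\Phi$ cancel, by (ii) and $\vartheta P=\vartheta$. At time $0$ we have $\E\Phi(z_i)\le C\E\|\mu_0-\chi\|\le Cb$. We integrate in time and use \eqref{first} and \eqref{e}, bounding $|\varphi_i|$ by $|z_i-\alpha|$ against the first term of \eqref{e} and by $L\rho$ against the second. Since $\rho/\theta=\theta$, the result is
\begin{equation}\label{dir}
\tav{(\varphi_j^*-\varphi_i)^2}\le C(\theta V+\rho H+b)\qquad\text{whenever }P_{ji}>0 .
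\end{equation}
By (ii), the same bound holds for $\varphi_j-\varphi_i^*$.

If the period of $P$ is odd, any two classes are joined by a path of even length, and we apply these two bounds alternately along the path. If it is even, let $P_{ji}>0$ and $g=\varphi_i-\varphi_j$. By (iv), $\E g^2\le\E(g+g^*)^2$, and
\[
g+g^*=(\varphi_i-\varphi_j^*)+(\varphi_i^*-\varphi_j)
\]
is controlled by the same two bounds. In both cases the irreducibility of $P$ gives
\begin{equation}\label{J}
\tav{d^{\,2}}\le C(\theta V+\rho H+b),\qquad\text{where }d=\sum_{i,j}|\varphi_i-\varphi_j| .
\end{equation}

\smallskip
\emph{Step 3: the correlation is positive.} Put $s_i=z_i-\alpha$. We claim that, pointwise,
\begin{equation}\label{point}
XY\ge c|s|^2-Cd^{\,2}-C\theta u|s|-C\rho|\Delta|(N).
\end{equation}
Suppose first that $\max_iz_i>L\rho$. Then $\mu(a)\ge(\min_i\vartheta_i)\max_iz_i>2\gamma_+\rho$. By \eqref{alpha}, $Y\ge\frac12\mu(a)$. Since $\mu(N)\ge\mu(a)/\gamma_+$, also $X\ge\mu(a)/(2\gamma_+)$. Finally $|s|\le C\mu(a)$, so $XY\ge c|s|^2$.

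Suppose now that $\max_iz_i\le L\rho$. Then $s_i=\varphi_i$ and $Y=\sum_i\vartheta_is_i$, so $|s_i-Y|\le d$ and $|Y|\le L\rho$. By \eqref{defy},
\[
X=\sum_i\frac{\vartheta_i}{\gamma_i}s_i+(\mu-\chi)(y).
\]
The product of the first term with $Y$ is at least $cY^2-Cd^{\,2}$, and hence at least $c|s|^2-Cd^{\,2}$. The second term is bounded by $C\theta u+C|\Delta|(N)$, by Lemma \ref{low}. This proves \eqref{point}.

Integrating \eqref{point} and using \eqref{first}, \eqref{J} and then \eqref{H}, we get
\[
cV\le I_1+C(\theta V+\rho H+b)\le I_1+C\theta V+C\rho\,(I_2)_++Cb .
\]
The constants do not depend on $\rho$. It remains to choose $\rho_0$ so that $C\theta\le c/2$ and $C\rho\le1/2$.
\end{proof}

\subsection{The non-linear process}

\begin{proof}[Proof of Theorem \ref{t3}]
Choose a site $x$ uniformly and then $x^*$ with the law $q(x,\cdot)$. By Condition \ref{c2}, the trajectories of \eqref{nlmp} at these two sites form a paired solution. The vectors $X(t)$ and $Y(t)$ satisfy
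\[
\dot X=w-\alpha-Y=(Q-I)Y .
\]
Write $\cE_t=\cE(X(t))$. Then $\dot\cE_t=-2\av{XY}$, so $I_1=\frac12(\cE_0-\cE_T)$. Since $I-Q\le2$, we have $\av{X^2}\le2\cE(X)$, and therefore
\[
I_2=I_1+\tfrac12\av{X(T)^2-X(0)^2}\le\tfrac12(\cE_0+\cE_T).
\]
Thus $I_1+\frac12(I_2)_+\le\cE_0$. Apply Proposition \ref{basic} with $m=\infty$ and let $T\to\infty$. The integrand in the theorem is Lipschitz in $t$, so it tends to zero when the integral is finite.
\end{proof}

\subsection{Two estimates for the finite network}

In this subsection all entries of $Q$ are at most $\varepsilon$. The first estimate says that on bounded time intervals the arrival intensities are almost determined by the initial state. It does not need the symmetry of $Q$.

\begin{lemma}\label{finite}
Let $Q$ be doubly stochastic, and let the initial states $\sigma_x(0)$ be independent (for instance non-random), with laws $\mu_x(0)$. Let $\mu_x,\lambda_x^0$ solve \eqref{nlmp}. Then
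\[
\av{\E|\lambda_x(t)-\lambda^0_x(t)|}+\av{\|\mathrm{Law}(\sigma_x(t))-\mu_x(t)\|}\le Ce^{Ct}\sqrt\varepsilon .
\]
\end{lemma}

\begin{proof}
Attach to each site an auxiliary cell $\tilde\sigma_x$ with $\tilde\sigma_x(0)=\sigma_x(0)$. It receives the arrivals that come to $x$ from other sites, thinned or supplemented class by class so that their intensity is exactly $\lambda_x^0(t)$. It shares the services of $\sigma_x$ until the two cells first differ, and afterwards uses its own clocks.

With respect to the joint filtration, $\tilde\sigma_x$ is a Markov process with the non-random generator $\cL^{\lambda^0_x(t)}$. So its law is $\mu_x(t)$, and the martingale $s\mapsto\E[r(\tilde\sigma_x(t))\mid\mathcal F_s]$ is a bounded function of $s$ and $\tilde\sigma_x(s)$. Two given auxiliary cells jump simultaneously at rate at most $2\gamma_+\varepsilon$. Hence the covariances of $r(\tilde\sigma_x(t))$ and $r(\tilde\sigma_y(t))$ are at most $C\varepsilon t$ for $x\ne y$, and
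\[
\E\Big|\sum_yq(y,x)\big(r(\tilde\sigma_y(t))-\mu_y(t)(r)\big)\Big|\le C\sqrt{\varepsilon(1+t)} .
\]
Let $p(t)$ be the average over $x$ of the probability that $\sigma_x$ and $\tilde\sigma_x$ have differed by time $t$. Then
\[
\av{\E|\lambda_x-\lambda^0_x|}\le Cp+C\sqrt{\varepsilon(1+t)},\qquad\dot p\le\av{\E|\lambda_x-\lambda^0_x|}+C\varepsilon ,
\]
where $C\varepsilon$ accounts for the clients routed from a site to itself. Gronwall's lemma completes the proof.
\end{proof}

The second estimate holds on time intervals of any length.

\begin{lemma}\label{conserv}
Let $Q$ be symmetric and irreducible, and let $g$ be a vector with zero sum, determined by the initial state. Then
\[
\frac1T\int_0^T\E\av{(N-\hat\rho-1)\,a}dt\le\frac{\E\,\cE(\xi(0)-g)}{2T}+\gamma_+\E\av{|g|}+2\gamma_+\varepsilon ,
\]
where $N$ and $a$ are evaluated at $\sigma_x(t)$.
\end{lemma}

\begin{proof}
Write $a_x=a(\sigma_x)$. A client moves from $x$ to $y$ at rate $a_xq(x,y)$, which changes $\xi$ by $f_{xy}=\delta_y-\delta_x$. So the generator applied to $\cE(\xi-g)$ equals
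\[
-2\av{(\xi-g)a}+\frac1M\sum_{x,y}a_x\,q(x,y)\,f_{xy}^{\top}(I-Q)^{-1}f_{xy}.
\]
On vectors with zero sum, $(I-Q)^{-1}=I+Q+R$, where $R=Q^2(I-Q)^{-1}\ge0$. We have $f_{xy}^\top(I+Q)f_{xy}\le2+2\varepsilon$. Since $\sum_{x,y}q(x,y)f_{xy}f_{xy}^\top=2(I-Q)$,
\[
\sum_{x,y}q(x,y)f_{xy}^\top Rf_{xy}\le2\,\mathrm{tr}\,Q^2\le2M\varepsilon .
\]
The second term of the generator is therefore at most $2\av a+4\gamma_+\varepsilon$. Integrate in time and use $\cE\ge0$.
\end{proof}

\subsection{Compactness}

Fix $0<\rho<\rho_0$. Consider a sequence of networks satisfying Condition \ref{c2}, with $\varepsilon\to0$, together with times $T\to\infty$. Assume that either the networks are stationary, or their initial states are as in Theorem \ref{t2}. We will prove that
\begin{equation}\label{rates}
\frac1T\int_0^T\av{\E|\lambda_x(t)-\lambda^\rho|}dt\longrightarrow0 .
\end{equation}

The right-hand side in Lemma \ref{conserv} can be made to tend to zero. In the stationary case the left-hand side does not depend on $T$, so we take $g=0$ and let $T\to\infty$ for each network. In the other case we take $g=Q\xi(0)$, for which $\cE(\xi(0)-g)\le2\av{\xi(0)^2}$. Note also that $M\ge1/\varepsilon$, so $\hat\rho\to\rho$.

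Independently of the process, choose a uniform time $U\in[0,T]$, a uniform site $x$, and a site $x^*$ with the law $q(x,\cdot)$. Consider the processes
\[
t\mapsto\big(\sigma_x,\lambda_x,\sigma_{x^*},\lambda_{x^*}\big)(U+t),\qquad t\in\mathbb R,
\]
kept constant before time $-U$. They are tight. Indeed, a cell jumps at rate at most $2\gamma_+$, and $\E N(\sigma_x(U))=\hat\rho$. By \eqref{inflow}, $\lambda_x$ is the sum of a $C$-Lipschitz process and a martingale whose variance grows at rate at most $C\varepsilon$.

Let $(\sigma,\lambda,\sigma^*,\lambda^*)$ be a subsequential limit. It is stationary, and $\lambda,\lambda^*$ are continuous. Since $Q$ is symmetric, its law is unchanged when the two sites are exchanged. By Fatou's lemma,
\[
\kappa:=\rho-\E N(\sigma(0))\ge0 .
\]
This is the mass that might have escaped to infinitely long queues.

\begin{lemma}\label{pair}
Let $\mu_t$ and $\mu_t^*$ be the conditional laws of $\sigma(t)$ and $\sigma^*(t)$ given the whole trajectories $\lambda$ and $\lambda^*$. Then $(\mu,\lambda)$ and $(\mu^*,\lambda^*)$ form a stationary paired solution.
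\end{lemma}

\begin{proof}
Let $s<t$, let $f$ be a function of the cell with finite support, and let $G$ be a bounded Lipschitz function of finitely many values of $\lambda$ and $\lambda^*$. We claim that
\begin{equation}\label{mart}
\E\Big[G\cdot\Big(f(\sigma(t))-f(\sigma(s))-\int_s^t\cL^{\lambda(t')}f(\sigma(t'))\,dt'\Big)\Big]=0 .
\end{equation}
Before the limit, the bracket is bounded and is a martingale increment, up to an error $O(\varepsilon)$ due to self-routing. Apply Lemma \ref{finite} from the time $U+s$, recalling that $x$ and $x^*$ are both uniform. It shows that $G$ is within $O(\sqrt\varepsilon)$, in $L^1$, of a bounded variable determined by $U,x,x^*$ and the history up to that time. So the expectation tends to zero, which proves \eqref{mart}.

By \eqref{mart}, $\mu_t$ has a version solving $\dot\mu_t=\mu_t\cL^{\lambda(t)}$. This gives (i), and (ii) is clear.

The conditional law $\tilde\mu_t$ of $\sigma(t)$ given $\lambda$ alone solves the same equation. The distance $\|\mu_t-\tilde\mu_t\|$ is non-increasing and stationary, so it is almost surely constant. But a cell started in any state is empty one unit of time later with positive probability. Hence a non-zero distance would strictly decrease. Thus $\mu=\tilde\mu$ is a function of $\lambda$, and $\mu^*$ is the same function of $\lambda^*$.

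If $G$ depends only on $\lambda$, then \eqref{inflow} and the symmetry of $Q$ give $\E[G\,\lambda(t)]=\E[G\,r(\sigma^*(t))P]$, first before the limit and then in the limit. This is (iii). If the period of $P$ is even, Condition \ref{c2} gives (iv) for bounded continuous functions of $\lambda$, and then for all bounded measurable ones by approximation in $L^2$.
\end{proof}

\subsection{Convergence}

We now determine the sign of the correlations in the limit. All quantities are taken at time $0$. Before the limit we use the inequality
\[
Na\ge(N\wedge m)\,a+\gamma_-\big(N-N\wedge m\big)
\]
in Lemma \ref{conserv}. Passing to the limit and then letting $m\to\infty$, we get
\begin{equation}\label{limit}
\E[Na]+\gamma_-\kappa\le(1+\rho)\,\E a .
\end{equation}

The process $\mu_t(W_m)$ is stationary and integrable, so \eqref{Wm} has mean zero. For $m=1$ this gives $\E w=\E a$. For $m\to\infty$ it gives $\E[Na]=\E[Nw]+\E w$, by dominated convergence. Hence \eqref{limit} reads
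\[
\E[Nw]-\rho\,\E w\le-\gamma_-\kappa .
\]
Since $w$ is a function of $\lambda$, we have $\E[Nw]=\E[\mu(N)w]$. Also $\E X=-\kappa$. Therefore
\[
\E[X(w-\alpha)]\le-(\gamma_--\alpha)\kappa\le0 .
\]
Next, $\dot X=w-\alpha-Y$. By stationarity $\E[(X\wedge m)\dot X]=0$ for every $m$. As $X$ is integrable and $\dot X$ is bounded, it follows that $\E[XY]=\E[X(w-\alpha)]$.

Thus in Proposition \ref{basic} we have $I_1=I_2\le0$, and so $V\le Cb$. Divide by the length of the time interval and let that length tend to infinity. This gives
\[
\sum_i\E(z_i-\alpha)^2\le C\big(\E(N-m)_++2^{-m}\big)
\]
for every finite $m$. Letting $m\to\infty$, we find that $z_i=\alpha$ almost surely. By (iii), $\lambda(0)=\lambda^\rho$. This holds for every subsequential limit, which proves \eqref{rates}.

\medskip
\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Fix $s>0$, a time $t\ge s$, and distinct sites $x_1,\dots,x_k$. At time $t-s$ attach auxiliary cells to these sites, as in the proof of Lemma \ref{finite}. This time copy only the arrivals from outside $\{x_1,\dots,x_k\}$, and adjust their intensity to $\lambda^\rho$.

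The auxiliary cells have non-random generators and no common jumps. So, given their initial states, they are independent. For a cell with the inflow $\lambda^\rho$ the distance to $\chi^\rho$ is non-increasing. By Lemma \ref{high} with $h=0$ and $m=1$, after time $s$ it is at most $C(1+N)/s$, where $N$ is the initial number of clients.

Consequently, the total variation distance in the definition of the Poisson property is at most
\[
\sum_{l=1}^k\Theta_{x_l}(t)+Ck^2\varepsilon(s+\tau),
\]
where
\[
\Theta_x(t)=\int_{t-s}^{t+\tau}\E|\lambda_x(t')-\lambda^\rho|\,dt'+\frac Cs\Big(1+\E N(\sigma_x(t-s))\Big).
\]
By \eqref{rates}, along any sequence as above the average of $\Theta_x(t)$ over $x$ and over $t\in[s,T-\tau]$ is at most $C/s+o(1)$. Choose $s$ large, and apply Markov's inequality first in $t$ and then in $x$. This shows that the conclusions of the two theorems hold for all but finitely many members of the sequence. If no suitable $\varepsilon$ existed, a sequence of counterexamples would contradict this.
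\end{proof}

\subsection{The directed cycle}

\begin{proof}[Proof of Theorem \ref{t4}]
The state of the cell is now the vector $(N_i)\in\mathbb Z_+^5$. The utilization of the first server is $\alpha/9$, and that of the other two is $\alpha/10$. So $\chi_\alpha(N)$ increases from $0$ to $\infty$ on $0<\alpha<9$. Write $\chi=\chi^\rho$ and $\cL=\cL^{\lambda^\rho}$.

Let $\mathcal X$ be the $\ell^1$ space of families $\nu=(\nu_x)_{x\in\mathbb Z_n}$ of signed measures, each of total mass zero. The linearization of \eqref{nlmp} at $\chi$ is the bounded operator
\[
(J\nu)_x=\nu_x\cL+\sum_i\big(\nu_{x-1}(r)P\big)_i\,\chi D_i .
\]

\emph{An unstable eigenvalue.} For $\operatorname{Re}z>0$ put $F_{ij}(z)=\chi D_i(z-\cL)^{-1}r_j$. Since $\cL N_j=\lambda^\rho_j-r_j$ and $D_iN_j=\mathbf 1_{i=j}$, we have
\[
F(z)=I-z\Lambda(z),\qquad\Lambda_{ij}(z)=\int_0^\infty e^{-zt}\,\chi D_ie^{t\cL}N_j\,dt .
\]
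The cell is geometrically ergodic, as one sees by using an exponential function of the workloads. Hence, as $z\to0$ in the right half-plane,
\[
\Lambda_{ij}(z)\to\Lambda_{ij}=\partial\bar N_j/\partial\lambda_i ,
\]
where $\bar N_j$ is the stationary mean of $N_j$ as a function of the inflow.

Clients with preemptive priority do not feel the others. So the only non-zero off-diagonal entries of $\Lambda$ are $\Lambda_{BA,A}=\Lambda_{AB,B}$. They are strictly positive, by the classical formula \cite{K2}
\[
\bar N_A=\frac{u_1}{1-u_2}+\frac{\lambda_A\,(u_1/\gamma_A+u_2/\gamma_{BA})}{(1-u_2)(1-u_1-u_2)},\qquad u_1=\frac{\lambda_A}{\gamma_A},\quad u_2=\frac{\lambda_{BA}}{\gamma_{BA}} .
\]

Let $\omega=e^{2\pi\mathrm i/3}$. Define $f_O=1$, $f_A=f_B=\omega$ and $f_{AB}=f_{BA}=\omega^2$, and put $l_i=\vartheta_i\bar f_i$. Then $\omega$ is a simple eigenvalue of $P$, with $Pf=\omega f$, $lP=\omega l$ and $lf=1$. For small $z$ the matrix $F(z)P$ therefore has an eigenvalue
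\[
\beta(z)=\omega\big(1-\varkappa z+o(|z|)\big),
\]
analytic for $\operatorname{Re}z>0$, where
\[
\varkappa=l\Lambda f=\sum_i\vartheta_i\Lambda_{ii}+2\vartheta_{BA}\Lambda_{BA,A}\,\bar\omega .
\]
The number $\varkappa$ is not real, whatever the load.

Choose a real $\psi$ with $0<|\psi|\le2\pi/n$ such that $\zeta=\bar\omega e^{\mathrm i\psi}$ is an $n$-th root of unity. We can prescribe the sign of $\psi$,and we do so to make $\operatorname{Re}(\mathrm i\psi/\varkappa)>0$. Apply Rouch\'e's theorem in the disc with center $\mathrm i\psi/\varkappa$ and radius $\frac12\operatorname{Re}(\mathrm i\psi/\varkappa)$. For large $n$ it gives a root $z$ of $\zeta\beta(z)=1$ with $\operatorname{Re}z>0$. If $v$ is the corresponding left eigenvector of $F(z)P$, then
\[
\nu_x=\zeta^{-x}\sum_iv_i\,\chi D_i(z-\cL)^{-1}
\]
satisfies $\nu_{x-1}(r)P=\zeta^{-x}v\neq0$. Hence $J\nu=z\nu$.

\emph{Generic non-convergence.} The operator $J$ is a finite-rank perturbation of the generator of a contraction semigroup. So its spectrum in the open right half-plane consists of isolated eigenvalues. Choose a line $\operatorname{Re}z=s>0$ which avoids the spectrum and has an eigenvalue to its right. Let $\nu=\nu^++\nu^-$ be the corresponding spectral splitting. In an equivalent norm, $e^J$ expands $\nu^+$ by a factor larger than $e^s$, and has norm smaller than $e^s$ on the complementary subspace.

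In a small closed ball $\mathcal U$ around $\chi$, the time-one map of \eqref{nlmp} differs from $e^J$ by a map with a small Lipschitz constant. Suppose that the difference of two points of $\mathcal U$ lies in the open cone $\{\|\nu^+\|>\|\nu^-\|\}$. Then so does the difference of their images, and $\|\nu^+\|$ grows at least by the factor $e^s$. Hence two trajectories which stay in $\mathcal U$ forever cannot differ by a vector of this cone.

Let $\mathcal B$ be the Banach space of those $\nu\in\mathcal X$ with $\sum_x\nu_x(N)=0$ and with finite norm $\sup_{x,\sigma}|\nu_x(\sigma)|/\chi(\sigma)$. It is dense in $\mathcal X$. Indeed, finitely supported families are dense, and the constraint can be restored by moving a very small mass between $\varnothing$ and a state with very large $N$.

For $\nu$ in the closed ball of radius $\eta$ of $\mathcal B$, the family $\chi+\nu$ is an initial state of the kind described in the theorem. Let $\mathcal A_m$ be the set of those $\nu$ in this ball whose trajectory lies in $\mathcal U$ at all times $t\ge m$. It is closed.

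Suppose that $\mathcal A_m$ had an interior point. The derivative of the time-$m$ map at that point solves a linear equation with bounded coefficients, so it is invertible on $\mathcal X$. It therefore sends some vector of the dense subspace $\mathcal B$ into the cone. A small displacement along this vector gives two trajectories that stay in $\mathcal U$ after time $m$ and differ at time $m$ by a vector of the cone. This is impossible.

So $\bigcup_m\mathcal A_m$ is meagre. By Baire's theorem, a generic trajectory starting in the ball is outside $\mathcal U$ at arbitrarily late times. Since $\mathcal U$ does not depend on $\eta$, the theorem follows.
\end{proof}

\end{document}
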